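\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\Qb{{\overline{\mathbf Q}}}
\def\per{{\mathsf p}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Periods and transcendence of Fourier coefficients on unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

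\begin{abstract}
Holomorphic cusp forms on tube domains and quaternionic cusp forms on exceptional groups have bases with algebraic Fourier coefficients. We prove that this is not a general property of cusp forms in the discrete series. Already on $\U(4,1)$ there are Hecke eigenforms having two Fourier coefficients, attached to the same character and the same Whittaker function, whose ratio is transcendental. The same happens on $\U(p,q)$ for $p \geq q+3$, in all but $q+1$ of the $\binom{p-1}{q}$ families of discrete series that admit non-degenerate Fourier coefficients along a minimal parabolic.

We also find what replaces algebraicity in all of these families. A Fourier coefficient is a modular form on a definite unitary group. For stable cusp forms, each of its tempered Hecke components becomes algebraic after division by an explicit period of that component, and this period does not depend on the cusp form. On $\U(4,1)$ the period is the Petersson norm of a classical newform.
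\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Shimura proved that holomorphic cusp forms on a tube domain are spanned by forms with algebraic Fourier coefficients. Pollack \cite{P1} proved the same for quaternionic cusp forms of even weight at least $6$ on $G_2$, where no Shimura variety is available. He later treated the quaternionic groups of type $F_4$ and $E_n$ \cite{P2}, and there are related results on $\U(2,n)$ \cite{HMY,KS}. For generic cohomological forms on quasi-split groups, the analogous statement for a fixed character follows from uniqueness of Whittaker models.

The introduction of \cite{P1} raises the problem of the arithmetic nature of Fourier coefficients of non-holomorphic forms in general. The examples above suggest a simple answer. If the archimedean component is a discrete series, the largest Fourier coefficients have compact stabilizers, and one might expect them to be algebraic once the Whittaker functions are suitably normalized. We show that this is false, and we find the correct statement for the non-degenerate Fourier coefficients on unitary groups.

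\subsection{The period theorem}
Fix an imaginary quadratic field $K \subseteq \C$. Let $V$ be a Hermitian space over $K$ of signature $(p,q)$, and put
\[G = \U(V), \qquad n = p+q, \qquad m = p-q-1.\]
We assume $q \geq 1$ and $m \geq 1$.

A discrete series $D$ of $G(\R)$ is given by its Harish-Chandra parameter $\lambda_1 > \cdots > \lambda_n$, with $\lambda_i \in \frac{n-1}{2}+\Z$, and by signs $\epsilon_1,\ldots,\epsilon_n$, of which $q$ are negative. Call the interval $(\lambda_{i+1},\lambda_i)$ a \emph{compact gap} if $\epsilon_i = \epsilon_{i+1}$, and a \emph{noncompact gap} otherwise. Call $D$ \emph{large} if $\epsilon_1=\epsilon_n=+$ and no two minus signs are adjacent. There are then $m$ compact gaps and $2q$ noncompact gaps. When $q=1$, every discrete series other than the holomorphic and antiholomorphic ones is large.

Let $N$ be the unipotent radical of a minimal parabolic of $G$, and let $\nu$ be a non-degenerate character of $N(\Q)\backslash N(\A)$. Its stabilizer in the Levi subgroup is the product of the center and a definite unitary group $H_\nu$ in $m$ variables. Write $\Wh_\nu(D)$ for the space of continuous $(N(\R),\nu)$-functionals on the smooth vectors of $D$. This space is nonzero exactly when $D$ is large, and then (Lemma \ref{lem:Wh})
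\[\Wh_\nu(D) = \bigoplus_{\mu} \tau_\mu.\]
Here $\mu_1 > \cdots > \mu_m$ runs over the choices of one point of $\frac n2+\Z$ in each compact gap, and $\tau_\mu^\vee$ is the representation of $H_\nu(\R)$ with Harish-Chandra parameter $\mu$. Each $\tau=\tau_\mu$ has an $H_\nu(\Q)$-stable $\Qb$-form $\tau_\Qb$, unique up to a scalar. We fix these compatibly for all $\nu$ in section \ref{sec:groups}.

Let $S(D) = \Hom_{G(\R)}(D,\mathcal A_{\mathrm{cusp}}(G))$. The \emph{Fourier coefficient} of $\varphi \in S(D)$ at $g \in G(\A_f)$ is the functional
\[a_\nu(\varphi;g) \in \Wh_\nu(D), \qquad a_\nu(\varphi;g)(u) = \int_{N(\Q)\backslash N(\A)} \varphi(u)(xg)\,\nu(x)^{-1}\,dx.\]
Let $a_{\nu,\tau}(\varphi;g)$ be its component in $\tau$. The function $h \mapsto a_{\nu,\tau}(\varphi;hg)$ is an algebraic modular form on $H_\nu$. It is therefore a finite sum of Hecke components $a^\sigma_{\nu,\tau}$. We index these by the automorphic representations $\sigma$ of $H_\nu$ with $\sigma_\infty = \tau$, so that $a^\sigma_{\nu,\tau}$ lies in $\sigma^\vee$.

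A cuspidal representation of a unitary group is \emph{stable} if its base change to $K$ is cuspidal. If $\sigma$ is tempered, we write its base change as a sum $\Sigma = \Sigma_1 \boxplus \cdots \boxplus \Sigma_r$ of distinct cuspidal representations. Every $\sigma$ is tempered when no two entries of $\mu$ differ by $1$.

For $x \in \frac12\Z$, let $[x]$ be the character $z \mapsto (z/|z|)^{2x}$ of $\C^\times$. If the noncompact gaps have length at least $2$, we can choose a point $c_j \in \frac{n-1}{2}+\Z$ in the $j$-th one. For $1 \leq j \leq 2q$, fix a Hecke character $\chi_j$ of $K$ with $\chi_{j,\infty} = [-c_j]$.

\begin{theorem}\label{thm:period}
Suppose $D$ is large and its noncompact gaps have length at least $2$. Then the stable part of $S(D)$ has a basis of forms $\varphi$ such that
\[a^\sigma_{\nu,\tau}(\varphi;g) \in Q(\sigma)\cdot \tau_\Qb\]
for all $\nu$, $\tau$, $g$ and all tempered $\sigma$. The period $Q(\sigma) \in \C^\times$ is independent of $\varphi$, and is given by
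\begin{equation}\label{eq:Q}
Q(\sigma)^2 = \kappa \cdot \prod_{i=1}^r \frac{\per(\Sigma_i)}{L(1,\Sigma_i,\As^{(-1)^m})} \cdot \prod_{j=1}^{2q} L(\tfrac32,\chi_j \times \Sigma^\vee).
\end{equation}
Here $\per$ is the Whittaker period in bottom degree. The constant $\kappa$ depends on $\sigma$ only through the archimedean components $\Sigma_{i,\infty}$.
\end{theorem}

No regularity is required at the compact gaps, and there is no nonvanishing hypothesis. If the exponents of each $\Sigma_{i,\infty}$ are at least $3$ apart, the first product in \eqref{eq:Q} can be absorbed into $\kappa$, by \cite[Theorem B]{GL}.

\begin{corollary}\label{cor:U41}
In Theorem \ref{thm:period}, take $(p,q)=(4,1)$ and $\epsilon=(+,+,-,+,+)$. Suppose $\Sigma^\vee$ is cuspidal and is a twist of the base change of a newform $f$ of weight $\mu_1-\mu_2+1$. Then $Q(\sigma)$ equals the Petersson norm $\langle f,f\rangle$, up to an algebraic factor and a constant depending only on $D$ and $\mu$.
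\end{corollary}

\subsection{Transcendence}
The periods in Theorem \ref{thm:period} cannot be removed.

\begin{theorem}\label{thm:transc}
Suppose $D$ is large, all its gaps have length at least $n$, and some noncompact gap lies between two compact gaps. Fix $\tau=\tau_\mu$. Then there are a space $V$ of signature $(p,q)$, a character $\nu$, and a stable cuspidal representation $\pi = D \otimes \pi_f$ with the following property. For every nonzero $\varphi \in \pi_f$, among the coordinates of the vectors $a_{\nu,\tau}(\varphi;g)$ in a basis of $\tau_\Qb$ there are two whose ratio is transcendental.

In particular, there is no $\Qb$-form of $\Wh_\nu(D)$ for which $S(D)$ is spanned by forms with algebraic $\nu$-th Fourier coefficients.
\end{theorem}

There are $\binom{p-1}{q}$ large sign patterns, and the hypothesis on the position of the gaps holds for all but $q+1$ of them. When $n$ is odd, all spaces of signature $(p,q)$ have the same unitary group, so the choice of $V$ is immaterial. The smallest case is that of Corollary \ref{cor:U41}.

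\subsection{The proofs and earlier work}
The Ichino--Ikeda formula of Beuzart-Plessis and Chaudouard \cite{BPC} expresses the absolute square of a Hecke component through $L(\frac12,\Pi\times\Sigma)$, where $\Pi$ is the base change of the cusp form. We remove the absolute value with an antilinear involution. We then separate the variables $\Pi$ and $\Sigma$ by enlarging $\Sigma$ to an Eisenstein representation of $\GL_{n-1}$ and using a modular symbol.

The idea of adding Hecke characters in this way comes from Mahnkopf \cite{Mah}, Grobner--Harris \cite{GH} and Grobner--Lin \cite{GL}. Chen \cite{Chen} uses isobaric sums to separate variables in Rankin--Selberg values. Harris \cite{Har} and Grobner--Harris--Lin \cite{GHL} combine such formulas with the Ichino--Ikeda formula in corank one. If the added characters are unitary, one must assume that some auxiliary central values are nonzero. We shift them by $|\cdot|^{1/2}$, which moves those values to $s=1$. The archimedean nonvanishing needed after the shift is due to Jin--Liu--Sun \cite{JLS}.

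For Theorem \ref{thm:transc}, we construct one cusp form whose Fourier coefficient has two nonzero components coming from CM newforms for two different fields. The construction uses a Poincar\'e series in the manner of \cite{HL,PSP}. The ratio of the two periods is a power of a ratio of periods of non-isogenous elliptic curves, so Schneider's theorem \cite{Sch} applies.

The results have the following limits. We prove nothing about exceptional groups. Theorem \ref{thm:period} does not cover endoscopic cusp forms or non-tempered components, and it works modulo $\Qb$ without a Galois reciprocity law. We use the endoscopic classification for unitary groups \cite{Mok,KMSW}, for generic parameters only, and we inherit its dependence on the twisted weighted fundamental lemma.

\section{Groups and rational structures}\label{sec:groups}
We write $x \sim y$ for $x \in y\,\Qb^\times$, and $[H]$ for $H(\Q)\backslash H(\A)$. The quadratic character of $K$ is $\eta$. Our $L$-functions omit the archimedean factor. At the points where we evaluate them, every Euler factor is a nonzero algebraic number, so finitely many may be dropped. The letter $\kappa$ denotes a nonzero constant, not always the same, that depends only on archimedean components and on the fixed characters $\chi_j$.

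\subsection{Parameters}
A \emph{parameter} of rank $d$ is an isobaric sum on $\GL_d(\A_K)$ of distinct conjugate self-dual cuspidal representations, each of sign $(-1)^{d-1}$. A cuspidal representation of a unitary group is \emph{tempered} if its base change is a parameter and its local components are tempered. The second condition follows from the first when the archimedean component is a discrete series \cite{Car}.

We use three facts from \cite{Mok,KMSW}. The members of a local tempered packet, on all Hermitian spaces of dimension $d$, correspond to the characters of the local component group. A collection of members of the local packets of a parameter is discrete automorphic, on some global Hermitian space, exactly when the product of their characters is trivial on the global component group. It then has multiplicity one.

\subsection{Characters}
Write $V = \bigoplus_{i=1}^q (Kx_i \oplus Ky_i) \oplus V_0$, with hyperbolic pairs $x_i,y_i$ and with $V_0$ positive definite. Let $MN$ be the stabilizer of the flag defined by $x_1,\ldots,x_q$. Fix a nontrivial character $\psi$ of $\Q\backslash\A$. After rescaling the $x_i$ and $y_i$, a non-degenerate character takes the form
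\[\nu(u) = \psi\circ\tr_{K/\Q}\Big(\sum_{i<q}\langle ux_{i+1},y_i\rangle + \langle ue,y_q\rangle\Big), \qquad 0 \neq e \in V_0.\]
Then $H_\nu=\U(W)$, where $W = e^\perp \cap V_0$. Choose an orthogonal basis $w_1,\ldots,w_m$ of $W$.

Let $\delta_\nu$ be the antilinear involution of $V$ that fixes $e$ and the $w_j$, and multiplies $x_i$ and $y_i$ by $(-1)^{q+1-i}$. Conjugation by $\delta_\nu$ is a $\Q$-automorphism of $G$. It preserves $N$ and $H_\nu$, and it takes $\nu$ to $\nu^{-1}$.

Fix one character $\nu_0$, and write $\delta_0$ for its involution. For every $\nu$ there is $t_\nu \in M(\R)$, with algebraic entries, that carries $\nu_{0,\infty}$ to $\nu_\infty$ and takes each basis vector for $\nu_0$ to a positive multiple of the corresponding vector for $\nu$. Then $t_\nu\delta_0t_\nu^{-1}=\delta_\nu$. We make all archimedean choices for $\nu_0$ and transport them by $t_\nu$.

\subsection{Whittaker functionals}
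\begin{lemma}\label{lem:Wh}
If $D$ is not large, then $\Wh_\nu(D)=0$. If $D$ is large, then $\Wh_\nu(D)=\bigoplus_\mu \tau_\mu$ as in the introduction. For each such $\mu$, the pair $(D,\tau_\mu)$ is the only member of its Vogan packet with a Bessel functional.
\end{lemma}
\begin{proof}
The multiplicity of $\tau$ in $\Wh_\nu(D)$ is the dimension of the space of Bessel functionals on $D\otimes\tau$. This is at most one \cite{JSZ}. The local Gan--Gross--Prasad conjecture, proved here by Xue \cite{Xue}, says that each packet has exactly one member with such a functional. Its character is given by root numbers, and the root number of $[\lambda_i-\mu_j]$ is the sign of $\lambda_i-\mu_j$. In terms of sign patterns this means the following.
\begin{enumerate}
\item The signs of $\lambda_i$ and $\lambda_{i+1}$ agree if and only if an odd number of the $\mu_j$ lie between them.
\item The signs of $\mu_j$ and $\mu_{j+1}$ agree if and only if an odd number of the $\lambda_i$ lie between them.
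\end{enumerate}
Suppose $\tau_\mu$ occurs in $\Wh_\nu(D)$. By (1), each compact gap contains some $\mu_j$, so there are at most $m$ compact gaps and at least $2q$ noncompact gaps. There are only $q$ minus signs. Hence $D$ is large, and each compact gap contains exactly one $\mu_j$.

Conversely, suppose $D$ is large and $\mu$ is of this form. By (2) the distinguished member lives on a pair $W'\subseteq V'$ with $W'$ definite, and by (1) its sign pattern on $V'$ is $\pm\epsilon$. If $W'$ were negative definite, $V'$ would have signature $(q+1,m+q)$, which is neither $(p,q)$ nor $(q,p)$. So $W'$ is positive definite and the pattern is $\epsilon$.
\end{proof}

\subsection{Rational structures}\label{subsec:rational}
Fix an antiunitary operator $j_0$ on $D$ with $j_0D(g)=D(\delta_0g\delta_0)j_0$. It exists because conjugation by $\delta_0$ inverts a compact Cartan subgroup. Its transport is $j_\nu = D(\delta_\nu\delta_0)j_0$.

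For each $\tau$, fix a model $\tau_\Qb$ with a $\Qb$-valued invariant inner product. Fix also an antiunitary operator $j_\tau$ that preserves $\tau_\Qb$ and intertwines in the same way. Scale the Bessel functional $\mathcal W_\tau$ on $D\otimes\tau$ so that
\begin{equation}\label{eq:real}
\mathcal W_\tau(j_0u,j_\tau w) = \overline{\mathcal W_\tau(u,w)}.
\end{equation}
We embed $\tau$ in $\Wh_\nu(D)$ by $w\mapsto \mathcal W_\tau(\cdot,w)$.

For an automorphic form $F$ on $G$ or $H_\nu$, put $(J_\nu F)(g)=\overline{F(\delta_\nu g\delta_\nu)}$. Conjugation by $\delta_\nu$ takes each local representation to its contragredient \cite{MVW}. By multiplicity one, $J_\nu$ preserves every tempered cuspidal representation.

Let $\pi=D\otimes\pi_f$ be stable. On $\pi$ write $J_\nu=j_\nu\otimes J_{\nu,f}$. Since $\delta_\nu\delta_0\in G(\Q)$, we have $J_{\nu,f}=\pi_f(\delta_\nu\delta_0)J_{\nu_0,f}$. The representation $\pi$ is cohomological, so $\pi_f$ has a $\Qb$-form, unique up to a scalar. Choose the absolute value of this scalar so that the Petersson product is $\Qb$-valued. Then choose its argument so that $J_{\nu_0,f}$ preserves the form. We call the result $\pi_{f,\Qb}$. It is preserved by every $J_{\nu,f}$.

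Let $\sigma=\tau\otimes\sigma_f$ be tempered on $H_\nu$. We regard $\sigma_f$ as a space of $\tau^\vee$-valued algebraic modular forms. Those with values in $\tau_\Qb^\vee$ form a $\Qb$-structure $\sigma_{f,\Qb}$. It has algebraic Petersson products and is preserved by the finite part of $J_\nu$.

\section{Facts about Bessel periods}
For $F\in\pi$ and $F'\in\sigma$, the Bessel period is
\[\mathcal P(F,F')=\int_{[H_\nu]}\int_{[N]}F(xh)F'(h)\nu(x)^{-1}\,dx\,dh,\]
with Tamagawa measures. Schur orthogonality on $H_\nu(\R)$ gives
\[\mathcal P(u\otimes\varphi,w\otimes\xi)=\mathcal W_\tau(u,w)\,\mathcal P_f(\varphi\otimes\xi),\]
where
\begin{equation}\label{eq:Pf}
\mathcal P_f(\varphi\otimes\xi)=\frac{1}{\dim\tau}\int_{H_\nu(\Q)\backslash H_\nu(\A_f)}\langle a_{\nu,\tau}(\varphi;h),\xi(h)\rangle\,dh.
\end{equation}
The last integral is a finite sum with rational weights.

\subsection{The Gan--Gross--Prasad theorems}
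Let $\Pi$ and $\Sigma$ be parameters of ranks $n$ and $d$, with $n-d$ odd and positive. Put
\[\mathcal L(\Pi,\Sigma)=\frac{L(\frac12,\Pi\times\Sigma)}{L(1,\Pi,\As^{(-1)^n})\,L(1,\Sigma,\As^{(-1)^d})}.\]
A \emph{relevant pair} consists of a $d$-dimensional space $W$ and its sum $V$ with $\langle 1\rangle$ and $(n-d-1)/2$ hyperbolic planes. The pairs of section \ref{sec:groups} take this form after the Hermitian form is rescaled. We use the following results.

\begin{enumerate}
\item[(A)] One has $L(\frac12,\Pi\times\Sigma)\neq0$ if and only if some relevant pair carries cuspidal representations with base changes $\Pi,\Sigma$ and nonzero Bessel period \cite[Theorem 1.3.3.1]{BPC}.
\item[(B)] For tempered $\pi$ and $\sigma$, the Hermitian form $\mathcal P\otimes\overline{\mathcal P}$ equals
\[2^{-b}\prod_{i=1}^nL^S(i,\eta^i)\cdot\mathcal L^S(\Pi,\Sigma)\cdot\prod_{v\in S}\alpha_v\]
on vectors unramified outside a large finite set $S$. Here $b$ is an integer. The form $\alpha_v$ is the regularized integral of a matrix coefficient of $\pi_v\otimes\sigma_v$ against $\nu^{-1}$ over $(H_\nu N)(\Q_v)$, and the local inner products factor the Petersson product \cite[Theorem 1.3.6.1]{BPC}.
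\item[(C)] A local tempered Vogan packet has exactly one member, on a relevant pair, with a nonzero Bessel functional. On it $\alpha_v\neq0$. Its factor on $\U(V)$ corresponds to the character that sends a summand $\rho$ of $\Pi_v$ to $\varepsilon(\frac12,\rho\otimes\Sigma_v)$, formed with an additive character of $K_v$ trivial on $\Q_v$. See \cite{BP15,BP16,BP20,Xue}.
\end{enumerate}

\subsection{The square of a Fourier coefficient}
\begin{lemma}\label{lem:local}
Let $v$ be a prime. Suppose the tempered representations $\pi_v,\sigma_v$ and their inner products are defined over $\Qb$, and compact open subgroups have rational volume. Then $\alpha_v$ takes algebraic values on $\Qb$-rational vectors.
\end{lemma}
\begin{proof}
Let $N_c\subseteq N(\Q_v)$ be the subgroup on which each term in the definition of $\nu$ has valuation at least $-c$. For fixed vectors and large $c$, the regularized integral is an absolutely convergent integral over $H_\nu(\Q_v)N_c$; see \cite{BP16}. On $N_c$ the character $\nu$ takes finitely many values.

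Choose a compact open subgroup $U$ of $(G\times H_\nu)(\Q_v)$ that fixes the vectors and has an Iwahori factorization. The group is covered by sets $kUaUk'$, where $k,k'$ run over a finite set and $a$ runs over a monoid of dominant elements. The operators $e_Uae_U$ give a finite-dimensional representation of this commutative monoid over $\Qb$. So on each of finitely many Presburger subsets of the monoid, the matrix coefficient is an exponential polynomial in $a$ with algebraic coefficients and bases.

Make the sets $kUaUk'$ disjoint, intersect them with $H_\nu(\Q_v)N_c$, and subdivide according to the value of $\nu$. This produces finitely many definable families indexed by $a$. By Denef's theorem \cite{Den}, their volumes are piecewise exponential polynomials in $a$ with rational coefficients and bases. The integral is therefore a finite sum of absolutely convergent series over sets $\Z_{\geq0}^t$, each with general term an exponential polynomial defined over $\Qb$. After like terms are combined, all bases have absolute value less than one. The sum is algebraic.
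\end{proof}

\begin{proposition}\label{prop:square}
There is a constant $\kappa$, depending only on $D$ and $\tau$, such that
\[\mathcal P_f(x)^2\in\kappa\,\mathcal L(\Pi,\Sigma)\,\Qb\]
for all $\nu$, all stable $\pi$, all tempered $\sigma$, and all $x\in\pi_{f,\Qb}\otimes\sigma_{f,\Qb}$.
\end{proposition}
\begin{proof}
Give $H_\nu(\R)$ volume one, and give $N(\R)$ the measure attached to a rational basis of its Lie algebra. The finite part of the Tamagawa measure then gives rational volumes to compact open subgroups. By uniqueness and (C), $\alpha_\infty$ is a nonzero multiple of $\mathcal W_\tau\otimes\overline{\mathcal W_\tau}$. Passing from $\nu_0$ to $\nu$ changes this multiple by the Jacobian of $t_\nu$ on $N(\R)$, which is algebraic. Thus (B) and Lemma \ref{lem:local} give
\[\mathcal P_f(x)\overline{\mathcal P_f(y)}\in\kappa\,\mathcal L(\Pi,\Sigma)\,\Qb\]
for all rational $x$ and $y$.

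A change of variables gives $\mathcal P(J_\nu F,J_\nu F')=\overline{\mathcal P(F,F')}$. By \eqref{eq:real}, it follows that $\mathcal P_f(J_{\nu,f}x)=\overline{\mathcal P_f(x)}$. Now take $y=J_{\nu,f}x$, which is rational by subsection \ref{subsec:rational}.
\end{proof}

\section{Theorems on Fourier coefficients}
We deduce the results of the introduction from two statements, which are proved in sections \ref{sec:Eis} and \ref{sec:nonvan}.

\subsection{The period theorem}
\begin{theorem}\label{thm:central}
Let $D$ be as in Theorem \ref{thm:period}, and let $\Pi$ be a cuspidal parameter with $\Pi_\infty=\boxplus_i[\lambda_i]$. There is $A(\Pi)\in\C^\times$ with the following property. Let $\Sigma=\Sigma_1\boxplus\cdots\boxplus\Sigma_r$ be a parameter with $\Sigma_\infty^\vee=\boxplus_j[\mu_j]$, where $\mu$ has one entry in each compact gap. Then
\[L(\tfrac12,\Pi\times\Sigma)\in\kappa\,A(\Pi)\prod_i\per(\Sigma_i)\prod_{i<i'}L(1,\Sigma_i\times\Sigma_{i'}^\vee)\prod_jL(\tfrac32,\chi_j\times\Sigma^\vee)\cdot\Qb.\]
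\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Since the $\Sigma_i$ are conjugate self-dual,
\[L(1,\Sigma,\As^{(-1)^m})=\prod_iL(1,\Sigma_i,\As^{(-1)^m})\prod_{i<i'}L(1,\Sigma_i\times\Sigma_{i'}^\vee).\]
Let $\Omega(\pi)$ be a square root of $A(\Pi)/L(1,\Pi,\As^{(-1)^n})$. Define $Q(\sigma)$ by \eqref{eq:Q}, where $\kappa$ is the product of the constants in Proposition \ref{prop:square} and Theorem \ref{thm:central}. These two results give $\mathcal P_f(x)\in\Omega(\pi)Q(\sigma)\Qb$ for every rational $x$.

Put $\Lambda(\pi)=\Omega(\pi)^{-1}\pi_{f,\Qb}$. This is a $G(\A_f)$-stable $\Qb$-form of $\pi_f$, and it depends neither on $\nu$ nor on $\sigma$. The pairing in \eqref{eq:Pf} between $\sigma_f$ and its contragredient is perfect and defined over $\Qb$. Hence $a^\sigma_{\nu,\tau}(\varphi;g)\in Q(\sigma)\tau_\Qb$ for $\varphi\in\Lambda(\pi)$. Take the union of bases of the $\Lambda(\pi)$.
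\end{proof}

\subsection{Components coming from newforms}
\begin{lemma}\label{lem:newform}
Suppose $\Theta$ is a cuspidal summand of $\Sigma$ with $\Theta^\vee=\BC(f)\otimes\omega$ and $\Theta_\infty^\vee=[\mu_a]\boxplus[\mu_b]$. Here $f$ is a newform of weight $k=\mu_a-\mu_b+1\geq4$ and $\omega$ is a Hecke character. Let $g_j$ be the theta series of $\omega\chi_j$. Then $\per(\Theta)\sim\kappa L(1,\Theta,\As^{(-1)^m})$, and
\[L(\tfrac32,\chi_j\times\Theta^\vee)\sim\begin{cases}\kappa\langle f,f\rangle&\text{if }\mu_b<c_j<\mu_a,\\ \kappa\langle g_j,g_j\rangle&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
The first relation is \cite[Theorem B]{GL}, applied to a cohomological conjugate self-dual twist of $\Theta$. Its regularity condition is $k\geq4$.

The form $g_j$ has weight $l=|\mu_a+\mu_b-2c_j|+1$. Thus $l<k$ exactly when $c_j$ lies between $\mu_b$ and $\mu_a$. The point $c_j$ is at distance at least $\frac32$ from every entry of $\mu$, so $|k-l|$ is odd and at least $3$. In classical normalization our value is $L(s,f\times g_j)$ at $s=(k+l+1)/2$. This is an integer with $(k+l-2)/2<s<\max(k,l)$.

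At such an integer, Shimura \cite[Theorem 3]{Shi} shows that $\sum a_t(f)a_t(g_j)t^{-s}$ is an algebraic multiple of $(2\pi i)^{\max(k,l)}$ times the Petersson norm of the form of larger weight. The series differs from $L(s,f\times g_j)$ by finitely many Euler factors and by the value at $3$ of an odd Dirichlet $L$-function, which is $\sim(2\pi i)^3$. The values are nonzero because the Euler products converge absolutely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:U41}]
Here $k\geq6$, and both $c_1$ and $c_2$ lie between $\mu_2$ and $\mu_1$. So \eqref{eq:Q} and Lemma \ref{lem:newform} give $Q(\sigma)^2\sim\kappa\langle f,f\rangle^2$.
\end{proof}

\subsection{Transcendence}
Let $D$ and $\mu$ be as in Theorem \ref{thm:transc}. Choose entries $\mu_a>\mu_b$ with a noncompact gap between them, and put $k=\mu_a-\mu_b+1$.

\begin{theorem}\label{thm:two}
There are a space $V$ of signature $(p,q)$, a character $\nu$, a stable $\pi=D\otimes\pi_f$, and tempered representations $\sigma_1,\sigma_2$ of $H_\nu$ with archimedean component $\tau_\mu$, such that $\mathcal P$ is nonzero on both $\pi\otimes\sigma_1$ and $\pi\otimes\sigma_2$. The base change of $\sigma_i$ is
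\[\Sigma^{(i)}=\Theta_i\boxplus\omega_1\boxplus\cdots\boxplus\omega_{m-2},\qquad \Theta_i^\vee=\BC(f_i)\otimes\omega,\qquad \Theta^\vee_{i,\infty}=[\mu_a]\boxplus[\mu_b].\]
The Hecke characters $\omega,\omega_j$ do not depend on $i$. The newforms $f_1,f_2$ have weight $k$ and complex multiplication by distinct fields $K_1,K_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:transc}]
Take the data of Theorem \ref{thm:two}, and let $t>0$ be the number of $c_j$ between $\mu_b$ and $\mu_a$. The summands of $\Sigma^{(1)}$ and $\Sigma^{(2)}$ have the same archimedean components, so the constants $\kappa$ agree. By \eqref{eq:Q} and Lemma \ref{lem:newform},
\[\big(Q(\sigma_1)/Q(\sigma_2)\big)^2\sim\big(\langle f_1,f_1\rangle/\langle f_2,f_2\rangle\big)^t.\]

Let $\vartheta_i$ be the unitary Hecke character of $K_i$ attached to $f_i$. Let $\Omega_i$ be a period of an elliptic curve over $\Qb$ with complex multiplication by $K_i$. Rankin's formula and Damerell's theorem \cite{Dam} give
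\[\langle f_i,f_i\rangle\sim\kappa\,L(1,\eta_{K_i})L(1,\vartheta_i/\vartheta_i^c)\sim\kappa\,\Omega_i^{2(k-1)},\]
with constants depending only on $k$. Hence $Q(\sigma_1)/Q(\sigma_2)\sim(\Omega_1/\Omega_2)^{t(k-1)}$. Schneider \cite{Sch} proved that nonzero periods of non-isogenous elliptic curves over $\Qb$ have transcendental ratio. So $Q(\sigma_1)/Q(\sigma_2)$ is transcendental.

Suppose now that $0\neq\varphi\in\pi_f$, and that $a_{\nu,\tau}(\varphi;g)\in z\,\tau_\Qb$ for one $z\in\C^\times$ and all $g$. Fix $i$, and consider the functionals
\[\varphi'\mapsto Q(\sigma_i)^{-1}\mathcal P_f(g\varphi'\otimes\xi),\qquad g\in G(\A_f),\quad\xi\in\sigma_{i,f,\Qb}.\]
They are $\Qb$-valued on $\Lambda(\pi)$. They have no common kernel, because $\pi_f$ is irreducible and $\mathcal P\neq0$. So any vector on which they are all algebraic lies in $\Lambda(\pi)$. By \eqref{eq:Pf}, this applies to $z^{-1}Q(\sigma_i)\varphi$ for both $i=1$ and $i=2$. Then $Q(\sigma_1)/Q(\sigma_2)$ is algebraic, a contradiction. This proves the first assertion.

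For the second, suppose $S(D)$ is spanned by forms whose coefficients lie in some $\Qb$-form of $\Wh_\nu(D)$. At a fixed level, the projection onto $\pi_f$ is given by a Hecke operator with algebraic coefficients. So some nonzero $\varphi\in\pi_f$ has all $a_\nu(\varphi;g)$ in that form. Their $\Qb$-span $X$ is stable under $H_\nu(\Q)$, and $X\otimes\C$ injects into $\Wh_\nu(D)$. The $\tau_\mu$ are distinct absolutely irreducible representations of $H_\nu(\Q)$ defined over $\Qb$. Therefore $X$ is the sum of its intersections with the $\tau_\mu$, and each intersection is a scalar multiple of $\tau_{\mu,\Qb}$. This contradicts the first assertion.
\end{proof}

\section{The shifted Eisenstein class}\label{sec:Eis}
This section proves Theorem \ref{thm:central}.

\subsection{Whittaker periods}
Put $Y_d=\GL_d(K)\backslash\GL_d(\A_K)/\C^\times\U(d)$ and $b_d=d(d-1)/2$. Consider a principal series of $\GL_d(\C)$ with characters $z^{\alpha_k}\bar z^{\beta_k}$, where
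\begin{equation}\label{eq:coh}
\alpha_k,\beta_k\in\tfrac{d-1}{2}+\Z,\qquad\alpha_1<\cdots<\alpha_d,\qquad\beta_1>\cdots>\beta_d.
\end{equation}
It is irreducible and generic, and it has relative Lie algebra cohomology for one irreducible algebraic coefficient system $E$. The lowest degree is $b_d$, where the cohomology is a line \cite[III.3.3]{BW}. We fix a generator of each such line, in the Whittaker model.

Let $\rho$ be cuspidal with such an archimedean component. The generator embeds the Whittaker model of $\rho_f$ in $H^{b_d}(Y_d,E)$, and the image is defined over $\Qb$ \cite{Clo}. Define $\per(\rho)\in\C^\times/\Qb^\times$ by requiring that rational classes correspond to Whittaker functions with values in $\per(\rho)^{-1}\Qb$. Twisting by an algebraic Hecke character preserves both rational structures, so it changes $\per(\rho)$ only by a constant $\kappa$. If $\rho|\det|^{1/2}$ is cohomological, we put $\per(\rho)=\per(\rho|\det|^{1/2})$. For a character we may take $\per=1$.

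\subsection{Rationality of the Eisenstein class}
Order the $\Sigma_i$ by their largest archimedean exponent. Let $\rho_1,\rho_2,\ldots$ be the sequence
\[\chi_1|\cdot|_K^{1/2},\ \ldots,\ \chi_{2q}|\cdot|_K^{1/2},\ \Sigma_1,\ \ldots,\ \Sigma_r.\]
Let $P$ be the corresponding standard parabolic of $\GL_{n-1}$, with Levi subgroup $M_P$. Put $\rho=\bigotimes\rho_i$ and $I=\Ind_P^{\GL_{n-1}}\rho$, with normalized induction.

The characters $z^\alpha\bar z^\beta$ of $I_\infty$ have
\[(-\alpha,\beta)=(\mu_j,\mu_j)\qquad\text{or}\qquad(-\alpha,\beta)=(c_j-\tfrac12,c_j+\tfrac12).\]
They can therefore be numbered so that
\begin{equation}\label{eq:interlace}
-\alpha_k,\ \beta_k\in(\lambda_{k+1},\lambda_k)\cap(\tfrac n2+\Z)\qquad(1\leq k\leq n-1).
\end{equation}
In particular \eqref{eq:coh} holds. Let $E'$ be the coefficient system of $I_\infty$.

No two of the $\rho_i$ differ by a power of $|\det|$, as one sees at infinity, and the exponents lie in the closed positive chamber. So the Eisenstein series attached to $I$ is holomorphic at this point \cite{MW}. Using the generator at infinity, we get a map
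\[\Eis:I_f\longrightarrow H^{b_{n-1}}(Y_{n-1},E').\]
Let $I_{f,\Qb}$ be induced from the rational structure that $\rho_f\delta_P^{1/2}$ receives from the cohomology of $M_P$. The next proposition is proved for unitary data in \cite{GL}. We follow the same method.

\begin{proposition}\label{prop:Eis}
After the generator at infinity is multiplied by a constant $\kappa$, the classes in $\Eis(I_{f,\Qb})$ are $\Qb$-rational. The finite parts of their Whittaker functions take values in $\per(I)^{-1}\Qb$, where
\[\per(I)=\prod_i\per(\rho_i)\prod_{i<i'}L(1,\rho_i\times\rho_{i'}^\vee).\]
For some such class the value at the identity is nonzero.
\end{proposition}
\begin{proof}
Fix a level. Let $X\subseteq H^{b_{n-1}}(Y_{n-1},E')$ be the generalized eigenspace for the unramified Hecke eigenvalues of $I$. These are algebraic, so $X$ is defined over $\Qb$. By \cite{Fra,FS} and strong multiplicity one for isobaric sums, $X$ is the cohomology of the space $\mathcal A_\rho$ of automorphic forms with cuspidal support $(M_P,\rho)$.

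No residual representation of a Levi subgroup has this cuspidal support \cite{MW}. Franke's description of $\mathcal A_\rho$ then shows that it consists of the derivatives of our Eisenstein series. Taking the constant term along $P$ and projecting to $\rho$ recovers the inducing section. Thus $\mathcal A_\rho$ is induced from the product of $\rho$ with the polynomials on $\mathfrak a_P/\mathfrak a_{\GL_{n-1}}$. The cohomology of this vector space with polynomial coefficients consists of the constants in degree zero. It follows from \cite[III.3.3]{BW} that $X$ is the image of $\Eis$.

Restrict $X$ to the Borel--Serre stratum of $P$. By Kostant's theorem, the cohomology of that stratum is induced from the cohomology of $M_P$. Project onto the summand induced from $\rho_f\delta_P^{1/2}$ in its bottom degree. Both maps are defined over $\Qb$. The restriction is computed by the constant term, and the projection kills the terms belonging to nontrivial Weyl elements, because the $\rho_i$ are distinct. So the composite takes $\Eis(\phi)$ to $\phi$, up to a nonzero constant that compares the archimedean generators. It is thus injective on $X$, and rational sections give rational classes.

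The Whittaker function of an Eisenstein series is a product of Jacquet integrals \cite{Sha}. The unramified places contribute $\prod_{i<i'}L^S(1,\rho_i\times\rho_{i'}^\vee)^{-1}$, which is finite and nonzero. At the other finite places the Jacquet integral stabilizes, so it is a finite sum with algebraic coefficients. It is nonzero at the identity for a suitable section supported in the big cell. The inducing data contribute $\prod_i\per(\rho_i)^{-1}$.
\end{proof}

\subsection{The modular symbol}
\begin{proof}[Proof of Theorem \ref{thm:central}]
Let $E$ be the coefficient system of $\Pi$. By \eqref{eq:interlace} and the branching law, there is a nonzero $\GL_{n-1}(\C)$-invariant functional on $E\otimes E'$, and it is defined over $\Qb$. The space
\[Y=\GL_{n-1}(K)\backslash\GL_{n-1}(\A_K)/\U(n-1)\]
has dimension $b_n+b_{n-1}$. It maps properly to $Y_n$, and it maps to $Y_{n-1}$.

A rational class of $\Pi$ lifts to a rational class with compact support. Pull it back to $Y$, multiply by a rational class $\Eis(\phi)$, and integrate. The result is an algebraic number. It is also a sum of Rankin--Selberg integrals at $s=\frac12$. These converge and unfold in the usual way, since $\Pi$ is cuspidal; see \cite{Mah,GL}. We obtain
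\[Z_\infty\cdot\frac{L^S(\frac12,\Pi\times I)}{\per(\Pi)\per(I)}\cdot\prod_{v\in S,\ v<\infty}Z_v\in\Qb,\]
where the $Z_v$ are local integrals of $\Qb$-valued Whittaker functions.

The number $Z_\infty$ is the archimedean modular symbol. Jin--Liu--Sun \cite{JLS} prove that it is nonzero for all generic cohomological representations, tempered or not, whose coefficient systems admit an invariant functional.

Choose $\phi$ with Whittaker function nonzero at the identity. The Kirillov model of $\Pi_v$ contains all functions that are compactly supported modulo the unipotent subgroup. Taking the support small, we make each $Z_v$ a nonzero algebraic constant. Hence
\[L(\tfrac12,\Pi\times\Sigma)\prod_jL(1,\Pi\times\chi_j)\in\kappa\,\per(\Pi)\per(I)\,\Qb.\]
The values $L(1,\Pi\times\chi_j)$ are nonzero \cite{Sha}. Moreover
\[\per(I)=\prod_i\per(\Sigma_i)\prod_{i<i'}L(1,\Sigma_i\times\Sigma_{i'}^\vee)\prod_jL(\tfrac32,\chi_j\times\Sigma^\vee)\prod_{j<j'}L(1,\chi_j\chi_{j'}^{-1}).\]
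The last product is a fixed nonzero constant. The theorem follows with $A(\Pi)=\per(\Pi)/\prod_jL(1,\Pi\times\chi_j)$.
\end{proof}

\section{Nonvanishing of two components}\label{sec:nonvan}
It remains to prove Theorem \ref{thm:two}. There are three steps.
\begin{enumerate}
\item We construct $\Theta_1$ and $\Theta_2$ so that their local root numbers agree.
\item We place both in a single parameter of rank $n-1$, and use a Poincar\'e series to find $\Pi$ with nonzero central value against it.
\item We return to Bessel periods by (A), and use (C) to see that both periods live on the same member of the packet of $\Pi$.
\end{enumerate}
Note that the hypotheses force $m\geq2$ and $n\geq5$.

\subsection{Two CM forms}
Fix an odd prime $\ell_0$ that is inert in $K$.

\begin{lemma}\label{lem:CM}
There are newforms $f_1,f_2$ of weight $k$, with complex multiplication by distinct fields, and a Hecke character $\omega$, such that $\Theta_i^\vee=\BC(f_i)\otimes\omega$ satisfies the following.
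\begin{enumerate}
\item $\Theta_1$ and $\Theta_2$ are distinct, cuspidal, and conjugate self-dual of sign $(-1)^n$, with $\Theta^\vee_{i,\infty}=[\mu_a]\boxplus[\mu_b]$.
\item Their components at $\ell_0$ are isomorphic and supercuspidal.
\item At every other prime not split in $K$, each has a parameter of the form $\zeta\oplus\zeta^{-c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_K$ be the discriminant of $K$. Choose distinct primes $\ell_1,\ell_2>4$ with
\[-\ell_0\ell_i\equiv1\pmod{8d_K},\qquad\ell_i\equiv1\pmod{\ell_0},\]
and put $K_i=\Q(\sqrt{-\ell_0\ell_i})$. The primes dividing $d_K$ split in $K_i$. The prime $\ell_i$ splits in $K$, because $\eta(\ell_i)=\eta(-1)\eta(\ell_0)=1$ as a Dirichlet character. Both fields have the same completion $K_0=\Q_{\ell_0}(\sqrt{-\ell_0})$ at $\ell_0$.

Fix a character $\vartheta_0$ of $K_0^\times$ that extends $(\eta_{K_i}\eta^k)_{\ell_0}$ and such that $\vartheta_0/\vartheta_0^c$ is nontrivial on units. There is a Hecke character $\vartheta_i$ of $K_i$ with these properties:
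\begin{itemize}
\item its restriction to $\A^\times$ is $\eta_{K_i}\eta^k$;
\item its components at $\infty$ and $\ell_0$ are $[\frac{k-1}{2}]$ and $\vartheta_0$;
\item it is unramified outside $\ell_0\ell_id_K$.
\end{itemize}
Indeed, these conditions can be met by a character of the open subgroup $\A^\times\C^\times K_0^\times\widehat{\mathcal O}_{K_i}^\times$. That subgroup meets $K_i^\times$ only in $\Q^\times$, because the units are $\pm1$ and the prime above $\ell_0$ is not principal. So the character extends.

Let $f_i$ be the newform of $\vartheta_i$. Its central character is $\eta^k$, so $\BC(f_i)$ is self-dual as well as Galois invariant. Choose a conjugate self-dual $\omega$ with $\omega_\infty=[\frac{\mu_a+\mu_b}{2}]$. Then $\Theta_i$ is conjugate self-dual with the stated archimedean component, which also determines its sign.

The norm from the unramified quadratic extension of $K_0$ is surjective on units. So the parameter induced from $\vartheta_0$ stays irreducible over $K_{\ell_0}$. This gives (2) and cuspidality. The $\Theta_i$ are distinct because only $\BC(f_1)$ is ramified at $\ell_1$.

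Any other prime that is not split in $K$ is either split in $K_i$, or inert in $K_i$ with $\vartheta_i$ unramified. In both cases the local parameter of $f_i$ is $\alpha\oplus\alpha^{-1}\eta^k$ for some character $\alpha$. This gives (3) for $\Theta_i^\vee$, with $\zeta=(\alpha\circ N_{K/\Q})\omega$, and hence for $\Theta_i$.
\end{proof}

\subsection{A Poincar\'e series}
\begin{lemma}\label{lem:Poincare}
Let $W'$ be a Hermitian space of dimension $n-1$. Put $H'=\U(W')$ and $G'=\U(W'\oplus\langle1\rangle)$. Let $\sigma'$ be a tempered cuspidal representation of $H'$. Let $D'$ be an integrable discrete series of $G'(\R)$ with $\Hom_{H'(\R)}(D'\otimes\sigma'_\infty,\C)\neq0$. Then there is a stable cuspidal $\pi'$ with $\pi'_\infty=D'$ whose period against $\sigma'$ over $[H']$ is nonzero.
\end{lemma}
\begin{proof}
By (C), there is a matrix coefficient $\Phi_\infty$ of $D'$, finite under a maximal compact subgroup, with $\sigma'_\infty(\Phi_\infty|_{H'})\neq0$.

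Choose a split prime $v$, and identify $H'(\Q_v)\subseteq G'(\Q_v)$ with $\GL_{n-1}\subseteq\GL_n$. Let $\beta\in M_n(\Z_v)$ be the companion matrix of a polynomial that is irreducible modulo $v$. On $U_r=1+v^rM_n(\Z_v)$ define the character
\[\theta(1+X)=\psi_v(v^{-2r}\tr\beta X),\]
where $\psi_v$ has conductor $\Z_v$. Since $\beta$ preserves no proper nonzero subspace modulo $v$, the character $\theta$ is nontrivial on the intersection of $U_r$ with the unipotent radical of every proper parabolic. An irreducible representation containing $\theta$ is therefore supercuspidal.

The upper left corner of $\beta$ is regular nilpotent, and $\sigma'_v$ is generic. So for large $r$, the representation $\sigma'_v$ contains $\theta^{-1}|_{U_r\cap H'}$; these are the Howe vectors, see \cite{Rod}. Let $\Phi_v$ be $\theta$ extended by zero.

Choose $\xi\in\sigma'$ such that $\xi_1=\sigma'(\Phi_\infty\Phi_v|_{H'})\xi\neq0$. By weak approximation, we may translate $\xi$ away from $\infty$ and $v$ so that $\xi_1(1)\neq0$. At the remaining places let $\Phi$ be the characteristic function of a compact open subgroup whose intersection with $H'$ fixes $\xi$. Put
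\[F(g)=\sum_{\gamma\in G'(\Q)}\Phi(\gamma g).\]
Since $D'$ is integrable, $\sum_\gamma|\Phi(\gamma g)|$ is bounded in $g$. Thus $F$ is a finite sum of square-integrable automorphic forms whose representations are $D'$ at infinity and supercuspidal at $v$. These representations are cuspidal and stable. We have
\[\int_{[H']}F(h)\xi(h)\,dh=\sum_{\gamma\in G'(\Q)/H'(\Q)}\int_{H'(\A)}\Phi(\gamma h)\xi(h)\,dh.\]

Fix a prime $\ell\neq v$, shrink the subgroup $U_\ell$ supporting $\Phi_\ell$, and divide by $\vol(U_\ell\cap H')$. The term of $\gamma$ vanishes unless $\gamma\in U_\ell H'(\Q_\ell)$. In that case it is bounded by $\|\xi\|_\infty\int_{H'(\A^\ell)}|\Phi^\ell(\gamma h)|\,dh$. These bounds are summable for the initial choice of $U_\ell$. By dominated convergence only the identity coset survives in the limit, and its term is a nonzero multiple of $\xi_1(1)$. So the period of $F$ is nonzero for small $U_\ell$.
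\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:two}]
Choose Hecke characters $\omega_1,\ldots,\omega_{n-5}$ of $K$ that restrict to $\eta^n$ on $\A^\times$ and have distinct components at $\ell_0$. Note that $n-5\geq m-2$. We take the first $m-2$ of them to have archimedean components $[-\mu_j]$, for $j\neq a,b$. This defines the parameters $\Sigma^{(i)}$ of the theorem, and also a parameter
\[\Sigma'=\Theta_1\boxplus\Theta_2\boxplus\omega_1\boxplus\cdots\boxplus\omega_{n-5}\]
of rank $n-1$. All are tempered at every place.

By (C), the real packet of $(\boxplus_i[\lambda_i],\Sigma'_\infty)$ has a distinguished member $(D',\sigma'_\infty)$. The discrete series $D'$ is integrable, because all gaps of $\lambda$ exceed $n-1$ \cite{HS}.

The component group of $\Sigma'$ has one generator for each summand. It maps onto the component group at $\ell_0$, and the kernel is generated by the product of the generators for $\Theta_1$ and $\Theta_2$. This product is also trivial in the component group at infinity, because $\Theta_{1,\infty}=\Theta_{2,\infty}$. So we can choose a character at $\ell_0$ that cancels the character of $\sigma'_\infty$. Take the trivial character at the other primes. The multiplicity formula gives a space $W'$ and a discrete automorphic representation $\sigma'$ of $\U(W')$ with parameter $\Sigma'$ and the given component at infinity. Being tempered, it is cuspidal.

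Apply Lemma \ref{lem:Poincare}, and let $\Pi$ be the base change of the resulting $\pi'$. It is cuspidal, with $\Pi_\infty=\boxplus_i[\lambda_i]$. By (A), $L(\frac12,\Pi\times\Sigma')\neq0$. The factors of this $L$-function are entire, so
\[L(\tfrac12,\Pi\times\Sigma^{(1)})\neq0\qquad\text{and}\qquad L(\tfrac12,\Pi\times\Sigma^{(2)})\neq0.\]
Applying (A) in the other direction gives relevant pairs $W_i\subseteq V_i$ and cuspidal representations $\pi_i,\sigma_i$, with base changes $\Pi,\Sigma^{(i)}$ and nonzero Bessel periods. By Lemma \ref{lem:Wh}, $W_i$ is positive definite, $\pi_{i,\infty}=D$, and $\sigma_{i,\infty}=\tau_\mu$.

We compare $\pi_1$ and $\pi_2$ using (C). At split primes the packet has one member. At $\ell_0$ the parameters $\Sigma^{(1)}$ and $\Sigma^{(2)}$ agree. At the other non-split primes they differ only in a summand $\zeta\oplus\zeta^{-c}$. For conjugate self-dual $\rho$ and an additive character trivial on $\Q_v$, one has
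\[\varepsilon(\tfrac12,\rho\otimes(\zeta\oplus\zeta^{-c}))=1\]
by \cite[Proposition 5.1]{GGP}. So $\pi_{1,v}$ and $\pi_{2,v}$ are the same member of the Vogan packet at every place.

In particular $V_1\simeq V_2$ by the Hasse principle, and $W_1\simeq W_2$ by Witt cancellation. We may therefore identify the two relevant pairs and their characters $\nu$. By multiplicity one, $\pi_1=\pi_2$. This is the required representation $\pi$.
\end{proof}

\begin{thebibliography}{KMSW}
\bibitem[BP15]{BP15} R. Beuzart-Plessis, \emph{Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires}, Compos. Math. 151 (2015).
\bibitem[BP16]{BP16} R. Beuzart-Plessis, \emph{La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes unitaires}, M\'em. Soc. Math. Fr. 149 (2016).
\bibitem[BP20]{BP20} R. Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).
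\bibitem[BPC]{BPC} R. Beuzart-Plessis and P.-H. Chaudouard, \emph{The global Gan--Gross--Prasad conjecture for unitary groups. II. From Eisenstein series to Bessel periods}, arXiv:2302.12331.
\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, AMS, 2000.
\bibitem[Car]{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
\bibitem[Che]{Chen} S.-Y. Chen, \emph{Algebraicity of ratios of Rankin--Selberg $L$-functions and its application to Deligne's conjecture for symmetric power $L$-functions}, preprint, 2022.
\bibitem[Clo]{Clo} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[Dam]{Dam} R. M. Damerell, \emph{$L$-functions of elliptic curves with complex multiplication, I}, Acta Arith. 17 (1970).
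\bibitem[Den]{Den} J. Denef, \emph{On the evaluation of certain $p$-adic integrals}, S\'eminaire de th\'eorie des nombres, Paris 1983--84, Progr. Math. 59 (1985).
\bibitem[Fra]{Fra} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem[FS]{FS} J. Franke and J. Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).
\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
\bibitem[GH]{GH} H. Grobner and M. Harris, \emph{Whittaker periods, motivic periods, and special values of tensor product $L$-functions}, arXiv:1308.5090.
\bibitem[GHL]{GHL} H. Grobner, M. Harris and J. Lin, \emph{Deligne's conjecture for automorphic motives over CM-fields}, arXiv:1802.02958.
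\bibitem[GL]{GL} H. Grobner and J. Lin, \emph{Special values of $L$-functions and the refined Gan--Gross--Prasad conjecture}, arXiv:1705.07701.
\bibitem[Har]{Har} M. Harris, \emph{$L$-functions and periods of adjoint motives}, Algebra Number Theory 7 (2013).
\bibitem[HL]{HL} M. Harris and J.-S. Li, \emph{A Lefschetz property for subvarieties of Shimura varieties}, J. Algebraic Geom. 7 (1998).
\bibitem[HS]{HS} H. Hecht and W. Schmid, \emph{On integrable representations of a semisimple Lie group}, Math. Ann. 220 (1976).
\bibitem[HMY]{HMY} A. Hilado, F. McGlade and P. Yan, \emph{Fourier coefficients and algebraic cusp forms on $\U(2,n)$}, arXiv:2404.17743.
\bibitem[JSZ]{JSZ} D. Jiang, B. Sun and C.-B. Zhu, \emph{Uniqueness of Bessel models: the archimedean case}, Geom. Funct. Anal. 20 (2010).
\bibitem[JLS]{JLS} Y. Jin, D. Liu and B. Sun, \emph{Archimedean period relations for Rankin--Selberg convolutions}, arXiv:2412.18805.
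\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.
\bibitem[KS]{KS} H. Kim and Y. Shan, \emph{Rationality of quaternionic Eisenstein series on $\U(2,n)$}, arXiv:2601.21223.
\bibitem[Mah]{Mah} J. Mahnkopf, \emph{Cohomology of arithmetic groups, parabolic subgroups and the special values of $L$-functions on $\GL_n$}, J. Inst. Math. Jussieu 4 (2005).
\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291 (1987).
\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).
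\bibitem[Pol1]{P1} A. Pollack, \emph{Exceptional theta functions and arithmeticity of modular forms on $G_2$}, arXiv:2211.05280.
\bibitem[Pol2]{P2} A. Pollack, \emph{Automatic convergence and arithmeticity of modular forms on exceptional groups}, preprint, 2024.
\bibitem[PSP]{PSP} D. Prasad and R. Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. 616 (2008).
\bibitem[Rod]{Rod} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Lecture Notes in Math. 466 (1975).
\bibitem[Sch]{Sch} Th. Schneider, \emph{Arithmetische Untersuchungen elliptischer Integrale}, Math. Ann. 113 (1937).
\bibitem[Sha]{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
\bibitem[Shi]{Shi} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. 29 (1976).
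\bibitem[Xue]{Xue} H. Xue, \emph{Bessel models for real unitary groups: the tempered case}, Duke Math. J. 172 (2023).
\end{thebibliography}
\end{document}
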